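\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eop}{\qquad\hspace*{\fill}$\Box$}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof}\quad}%
  {\qquad\hspace*{\fill}\rule{1.2ex}{1.2ex}\end{trivlist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathit{ff}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Two Firefighters on Surfaces\\ and in Minor-Closed Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A fire breaks out at a random vertex of a graph and spreads along the
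  edges, while $k$ vertices can be protected per step. The
  \emph{firefighter number} of a class of graphs is the least $k$ for which
  a constant fraction of the vertices can be saved in expectation,
  throughout the class. Esperet, van den Heuvel, Maffray and Sipma
  conjectured that this number is~2 for planar graphs.

  We prove that it is~2 for the graphs on any fixed surface. More
  generally, in graphs with no $K_{s+1,q}$ minor, $s$ firefighters at the
  first step and two at each later step are enough. As a result we
  determine the firefighter number of every proper minor-closed class. For
  example, it is $h-2$ for graphs with no $K_h$ minor.
\end{abstract}

\section{Introduction}

Hartnell's Firefighter Problem~\cite{Har} is played on a graph $G$ with $n$
vertices, one of which catches fire at time~0. In each step the
firefighters permanently protect some unburnt vertices, after which every
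unprotected neighbour of a burning vertex starts to burn. The vertices that
never burn are \emph{saved}. A survey can be found in~\cite{FM}.

Suppose that $k$ vertices may be protected at the first step and $\ell$ at
each later step. The \emph{surviving rate} $\rho_{k,\ell}(G)$ is the
expected fraction of vertices saved under optimal play, when the starting
vertex is uniformly random. The case $\rho_k=\rho_{k,k}$ is the parameter
of Cai and Wang~\cite{CW}. For a class $\cC$, let $\rho_{k,\ell}(\cC)$ be
the infimum of $\rho_{k,\ell}(G)$ over the graphs $G\in\cC$ with $n\ge2$.
Following Esperet, van den Heuvel, Maffray and Sipma~\cite{EHMS}, the
\emph{firefighter number} $\ff(\cC)$ is the least $k$ with $\rho_k(\cC)>0$.

\medskip
Cai and Wang asked for the firefighter number of the class $\cP$ of planar
graphs. The graphs $K_{2,q}$ show that it is at least~2. An upper bound
of~5 was given in~\cite{WFW}, and lowered to~4 in~\cite{EHMS}
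and~\cite{KWZ}. Esperet \emph{et al.}\ also showed that two firefighters
suffice for triangle-free planar graphs, and proposed the following.

\begin{conjecture}\label{conj}{\rm\cite{EHMS}}\\*
  Planar graphs have firefighter number~2.
\end{conjecture}

\noindent
The closest results that we know are due to Gordinowicz. He proved that
$\rho_{3,2}(G)>2/21$ for planar $G$~\cite{Gor1}, and that two firefighters
suffice for planar graphs whose average degree stays below $9/2$ by a fixed
amount~\cite{Gor2}.

As noted in~\cite{EHMS}, every proper minor-closed class has a finite
firefighter number, because its graphs are sparse. Pra{\l}at's sharp
density threshold~\cite{Pra} gives the upper bound~5 on a fixed surface,
and $O(h\sqrt{\log h})$ for graphs with no $K_h$ minor. Cai, Cheng, Verbin
and Zhou~\cite{CCVZ} showed that $w$ firefighters suffice for treewidth~$w$.

We prove Conjecture~\ref{conj} on every surface, and find the exact value
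for all minor-closed classes. For a proper minor-closed class $\cC$, let
$s(\cC)$ be the least $s\ge0$ such that $K_{s+1,q}\notin\cC$ for some~$q$.

\begin{theorem}\label{th:total}\mbox{}\\*
  (1)\quad For every surface $\Sigma$, the graphs embeddable in $\Sigma$
  have firefighter number~2.

  \noindent
  (2)\quad Every proper minor-closed class $\cC$ containing $K_2$ satisfies
  $\ff(\cC)=\max\{1,s(\cC)\}$.
\end{theorem}

\noindent
This follows from a stronger statement: whatever minor is excluded, two
firefighters are enough after the first step, and the first step depends
only on local structure. A \emph{depth-$r$ minor} is a minor whose branch
sets have radius at most~$r$. For $s\ge1$, call a class \emph{$s$-tame} if
it excludes some fixed minor and, for every $r$, there is a $q$ such that
no graph in the class has $K_{s+1,q}$ as a depth-$r$ minor. In particular,
the graphs with no $K_{s+1,q}$ minor form an $s$-tame class.

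\begin{theorem}\label{th:main}\mbox{}\\*
  Every $s$-tame class $\cG$ satisfies $\rho_{s,2}(\cG)>0$.
\end{theorem}

\noindent
The difficulty is that two firefighters have no time to spare. The fire can
run along a shortest path in both directions, so protecting one such path
keeps both of them busy. In the plane, one fundamental cycle of a
breadth-first search tree separates the graph~\cite{LT}; this was applied
to firefighting by Floderus, Lingas and Persson~\cite{FLP} and by
Gordinowicz. On other surfaces several cycles may be needed, and apex
vertices and vortices add to the cost.

We gain time in three stages. First, almost every fire can be kept away
from a prescribed small set for any constant number of steps
(Section~\ref{sec:small}). Next we choose a shortest path such that few
vertices lie on nearly shortest paths with the same ends. Along this path
the firefighters stay a constant number of vertices ahead. Finally,
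barriers that only force detours turn this lead into one proportional to
the size of the separator (Section~\ref{sec:large}). Such delaying barriers
are known in Bressan's continuous model~\cite{Bre}, where Kim \emph{et
  al.}~\cite{KKKLS} showed that they help in a half-plane. The topological
setting is prepared in Section~\ref{sec:maps}.

The lower bounds in Theorem~\ref{th:total} are easy, so we first deduce
that theorem from Theorem~\ref{th:main} and from
Theorem~\ref{th:tw} below, which deals with bounded treewidth.

\begin{proof}
  Put $s=s(\cC)$. If $s\ge2$, then $\cC$ is $s$-tame, and $\ff(\cC)\le s$
  by Theorem~\ref{th:main}. If $s\le1$, then $\cC$ is 1-tame and excludes a
  planar graph $K_{2,q}$, so it has bounded treewidth~\cite{RS5}.
  Theorem~\ref{th:tw} then gives $\ff(\cC)\le1$, since at least one vertex
  can be saved in each of the finitely many small graphs.

  Clearly $\rho_0(K_2)=0$. If $s\ge2$, then $K_{s,q}\in\cC$ for all $q$.
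  Let the fire start on the side of size $q$, against $s-1$ firefighters.
  Some vertex of the other side burns at time~1, so fewer than $3s$
  vertices are saved. Hence $\rho_{s-1}(K_{s,q})\to0$ as $q\to\infty$. This
  proves~(2). Every surface embeds all $K_{2,q}$ but, by Euler's formula,
  not all $K_{3,q}$. This gives~(1).
\end{proof}

\noindent
A graph is a minor of some $K_{s,q}$ if and only if it has a vertex cover
of size at most~$s$. Also, graphs of bounded degree that exclude a fixed
minor form a 1-tame class. So we obtain the following.

\begin{corollary}\mbox{}\\*
  (1)\quad If $F$ has at least three vertices and vertex cover number
  $\tau$, then the graphs with no $F$ minor have firefighter number
  $\max\{1,\tau-1\}$. For $F=K_h$ this is $h-2$.

  \noindent
  (2)\quad Every class of bounded degree that excludes a fixed minor has
  firefighter number at most~2.
\end{corollary}

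\section{Graphs with small separators}\label{sec:small}

Throughout this section $\cG$ is an $s$-tame class, and $G\in\cG$ has $n$
vertices.

\begin{theorem}\label{th:tw}\mbox{}\\*
  If $\cG$ has bounded treewidth, then $\rho_{s,1}(G)\to1$ as $n\to\infty$.
\end{theorem}

\noindent
All our strategies have the same form. Let the fire start at $v$, let $\Pi$
be a set of vertices not containing $v$, and let $Z\subseteq\Pi$ have at
most $s$ elements. For $u\in\Pi$, let $t(u)$ be the length of a shortest
path from $v$ to $u$ with no internal vertex in $\Pi$ (infinite if there is
none). Let $N(t)$ be the number of vertices $u\in\Pi\setminus Z$ with
$t(u)\le t$.

\begin{observation}\label{obs:time}
  If $N(t)\le\ell\,(t-1)$ for all $t\ge1$, then $s$ firefighters at the
  first step and $\ell$ at each later step can keep the fire out of~$\Pi$.
\end{observation}

\noindent
They protect $Z$ first, and then the rest of $\Pi$ in order of increasing
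$t(u)$. The first vertex $u$ of $\Pi$ to burn could not do so before step
$t(u)$, and by then it is protected.\eop

\bigskip\noindent
A vertex $v$ is \emph{$c$-sheltered} from a set $Y$ if there is a set $Z$
of at most $s$ vertices, with $v\notin Z$, such that no vertex of $Y$ is
within distance $c$ of $v$ in $G-Z$.

\begin{lemma}\label{lem:shelter}
  For all $c\ge1$ and $0<\eps<1$ there is a $\delta>0$ such that, whenever
  $|Y|\le\delta n$, all but at most $\eps n$ vertices of $G$ are
  $c$-sheltered from~$Y$.
\end{lemma}

\begin{proof}
  There is a constant $d\ge1$ such that all minors of $G$ are
  $d$-degenerate. Choose $q$ so that $K_{s+1,q}$ is not a depth-$c$ minor
  of any graph in $\cG$, and put $C=d+2^dq$. We begin with a standard count
  (compare~\cite{OOW}): for any $S\subseteq V(G)$, a family of disjoint
  connected subgraphs of $G-S$, each of radius at most $c$ and with more
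  than $s$ neighbours in $S$, has at most $C\,|S|$ members.

  Indeed, select $s+1$ neighbours in $S$ for each member, and start with
  the edgeless graph on $S$. Consider the members in turn. If two selected
  neighbours of the current member are not yet joined, use that member to
  join them. The resulting graph is a minor of $G$, so it has at most
  $d\,|S|$ edges and at most $2^d|S|$ non-empty cliques. Each unused member
  has selected a clique, and each clique is selected fewer than $q$ times.

  Next, weak colouring numbers are bounded in $\cG$~\cite{HOQRS}. That is,
  there are a constant $w$ and an order of $V(G)$ with $|W(v)|\le w$ for
  all $v$, where $W(v)$ is the set of vertices $u$ that are smallest on
  some $v$--$u$ path of length at most $2c$. The \emph{load} of $u$ is the
  number of sets $W(v)$ containing it. Put
  $\mu=\lceil3Cw(w+1)/\eps\rceil$, $p=\lceil3w/\eps\rceil$ and
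  $\delta=\mu^{-p}$. For some $0\le i<p$, at most $\eps n/3$ vertices $v$
  have an element of $W(v)$ with load in $[\mu^i,\mu^{i+1})$; call them
  exceptional. Let $S$ consist of $Y$ and all vertices of load at least
  $\mu^{i+1}$. Then $|S|\le(w+1)\,n/\mu^{i+1}\le\eps n/3$.

  Let $T$ be the set of vertices outside $S$ that are neither exceptional
  nor $c$-sheltered. For $v\in T$, the ball of radius $c$ around $v$ in
  $G-S$ has more than $s$ neighbours in $S$, as otherwise these neighbours
  could serve as $Z$. If the balls around $v,v'\in T$ meet, then
  $W(v)\cap W(v')$ contains a vertex outside $S$, whose load is less than
  $\mu^i$. So each ball meets at most $w\mu^i$ balls, itself included, and
  we can find $|T|/(w\mu^i)$ disjoint ones. Therefore
  $|T|\le w\mu^iC\,|S|\le\eps n/3$.
\end{proof}

\begin{lemma}\label{lem:sep}
  Fix $\theta$ and $\eta$. If deleting at most $\theta$ vertices from $G$
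  leaves only components with at most $(1-\eta)\,n$ vertices, then
  $\rho_{s,1}(G)\ge\eta-o(1)$.
\end{lemma}

\begin{proof}
  All but $o(n)$ vertices $v$ are $\theta$-sheltered from the deleted set
  $S$. For such a $v$, apply Observation~\ref{obs:time} with $\Pi=S\cup Z$
  and $\ell=1$. The fire stays in one component of $G-S$.
\end{proof}

\noindent
In a graph of treewidth $w$, deleting at most $(w+1)/\eps$ vertices leaves
only components with at most $\eps n$ vertices. So Lemma~\ref{lem:sep}
implies Theorem~\ref{th:tw}.

\section{Maps on surfaces}\label{sec:maps}

From now on $G$ ranges over a sequence of graphs that exclude a fixed
minor, with $n\to\infty$, and we assume that
\begin{equation}\tag{$*$}\label{eq:star}
  \text{for each fixed $\theta$, deleting any $\theta$ vertices leaves a
    component with $n-o(n)$ vertices.}
\end{equation}
We use the structure theorem of Robertson and Seymour~\cite[(3.1)]{RS16},
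in the form given in~\cite[Theorem~1]{DKMW}.

\begin{theorem}\label{th:rs}\mbox{}\\*
  For every graph $F$ there are $k,\theta\ge1$ such that the following
  holds. Let $G$ have no $F$ minor, and let $\mathcal T$ be a tangle in $G$
  of order at least $\theta$. Then there are a set $A$ of at most $k$
  vertices, a surface $\Sigma$ of Euler genus at most $k$, and
  edge-disjoint subgraphs with $G-A=G_0\cup G_1\cup\dots\cup G_p$, such
  that, with $\Omega_i=V(G_0\cap G_i)$:

  \medskip\noindent
  (a)\quad any two of $G_1,\dots,G_p$ meet only in $G_0$;

  \smallskip\noindent
  (b)\quad $G_0$ is embedded in $\Sigma$, avoiding the interiors of closed
  discs $D_1,\dots,D_p$ with disjoint interiors, and meets the boundary of
  $D_i$ exactly in $\Omega_i$;

  \smallskip\noindent
  (c)\quad at most $k$ of the $G_i$ have $|\Omega_i|>3$, and these are
  pairwise disjoint; each of them has a path-decomposition
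  $(X_1,\dots,X_l)$ with $w_j\in X_j$ and $|X_j\cap X_{j+1}|\le k$, where
  $w_1,\dots,w_l$ are the vertices of $\Omega_i$ in order around $D_i$;

  \smallskip\noindent
  (d)\quad no $G_i$ with $i\ge1$ contains the large side of a separation in
  $\mathcal T-A$.
\end{theorem}

\noindent
By~\eqref{eq:star}, for large $n$ each separation of order less than
$\theta+3k+4$ has a side with fewer than $n/3$ vertices. Declaring that
side small defines a tangle, to which we apply the theorem. By~(d), if
$S\supseteq A$ has at most $3k+3$ vertices, then the largest component of
$G-S$ does not lie in any $G_i-\Omega_i$. In particular $G_0$ has more than
three vertices.

\paragraph{Countries and territories.}
If $|\Omega_i|\le3$, join the vertices of $\Omega_i$ pairwise inside $D_i$.
Otherwise draw inside $D_i$ the cycle $w_1\dots w_l$ and a new
\emph{special} vertex joined to all of $\Omega_i$. Then add edges, allowing
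loops and parallel edges, until each face is an open disc bounded by at
most three edges. Call the resulting graph $M$. The closed faces, edges and
vertices of the dual of $M$ are \emph{countries}, \emph{borders} and
\emph{corners}. The countries of the special vertices are \emph{special};
they are disjoint closed discs. The other countries are \emph{ordinary},
and correspond to the vertices of $G_0$.

Each vertex $u\notin A$ receives a connected \emph{territory}
$T(u)\subseteq\Sigma$, as follows. If $u\in V(G_0)$, it receives its
country. If $|\Omega_i|\le3$, all vertices of $G_i-\Omega_i$ receive one
corner common to the countries of $\Omega_i$. If $|\Omega_i|>3$, let $c_j$
be the corner shared by the special country and the countries of $w_j$ and
$w_{j+1}$ (indices modulo $l$). A vertex whose bags are $X_j,\dots,X_{j'}$
receives the arc $c_jc_{j+1}\dots c_{j'}$ of the boundary of the special
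country, in addition to its own country if it has one. Adjacent vertices
have intersecting territories. A point on the boundary of a special
country, other than a corner, lies on at most $k$ of these arcs.

Choose a corner $p(u)\in T(u)$, in the country of $u$ if there is one. This
is the \emph{marked point} of $u$, and marked points are always counted
with multiplicity. Each corner $x$ carries only $o(n)$ marked points. To
see this, let $S$ consist of $A$ and the vertices whose territory properly
contains $\{x\}$. Then $|S|\le3k+3$. The vertices with territory $\{x\}$
form a union of components of $G-S$, each inside some $G_i-\Omega_i$, so
the largest component is not among them.

\paragraph{Curves.}
All curves are piecewise linear. Cut a curve $\Gamma$ into pieces, each
lying in one country, and call a piece ordinary if it does not lie in a
special country. The \emph{length} $|\Gamma|$ is the least possible number
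of ordinary pieces. If $\Gamma$ is cut into $\Gamma_1$ and $\Gamma_2$, then
$|\Gamma|\le|\Gamma_1|+|\Gamma_2|\le|\Gamma|+1$. Distances in $\Sigma$
refer to this length.

A walk $u_0\dots u_t$ in $G-A$ yields a curve from $p(u_0)$ to any given
point of $T(u_t)$, running through the territories in turn. This curve has
at most one ordinary piece for each $u_i$, lying in the country of $u_i$.
So its length is at most $t+1$.

For $X\subseteq\Sigma$, let $\Pi(X)$ be the set of vertices whose territory
meets $X$. A fire that starts at $v$ and is kept out of $A\cup\Pi(X)$ only
burns vertices whose marked points are in the same component of
$\Sigma\setminus X$ as $p(v)$.

A curve is \emph{generic} if it avoids the corners and meets the borders
only in finitely many crossing points. If $\Gamma$ is part of a generic
curve and meets the boundaries of special countries $j$ times, then
\begin{equation}\label{eq:cost}
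  |\Pi(\Gamma)|\:\le\:|\Gamma|+kj+2.
\end{equation}
A generic closed curve has $j\le2\,|\Gamma|$.

Let $\Delta$ be a closed disc with generic boundary. Its \emph{cells} are
the components of its intersections with the countries. Joining
intersecting cells gives the \emph{cell graph} of $\Delta$. As every corner
has degree at most three, this graph can be drawn in $\Delta$ with generic
edges. A curve in $\Delta$ gives a walk in the cell graph, and this walk
contains a path with the same ends. Hence the curve can be replaced, at no
increase in length, by a \emph{taut} arc: a simple generic arc that visits
only cells of the original curve, each at most once, and avoids the
boundary of $\Delta$ except possibly at its ends.

\paragraph{Rectangles.}
A \emph{rectangle} is a closed disc in $\Sigma$ whose boundary is generic
and is divided into a bottom, a top and two sides. It comes with disjoint
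generic arcs from the bottom to the top, called \emph{walls}, which include
the sides. A \emph{strip} is the part between two consecutive walls, and a
\emph{block} is a union of consecutive strips. A \emph{crossing} of a block
is a curve in the block joining its two sides.

Fix a country $z$. The \emph{roots} are $z$ and the special countries, and
$\lambda(x)$ denotes the distance from a point $x$ to the nearest root. The
next lemma uses the tree--cotree decomposition of an embedded graph
(see~\cite{Epp}).

\begin{lemma}\label{lem:rect}
  For every $m$ there is an $\eps_1=\eps_1(k,m)>0$ with the following
  property. If at least $n/2$ marked points have $\lambda\le R$ and $n$ is
  large, then there is a rectangle with $m$ strips such that:

  \medskip\noindent
  (R1)\quad the bottom and the top each lie in a root; walls meet special
  countries only in an initial and a final segment; each block has at most
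  two special cells;

  \smallskip\noindent
  (R2)\quad each point $x$ of a wall is joined to the bottom or the top by
  a segment of that wall of length at most $\lambda(x)+O(1)$, and each wall
  has length $o(n)$;

  \smallskip\noindent
  (R3)\quad each point $x$ of a block is joined to the bottom or the top by
  a curve in that block of length at most $\lambda(x)+O(1)$;

  \smallskip\noindent
  (R4)\quad each strip contains $\eps_1n$ marked points that are joined to
  the bottom by curves in that strip of length at most $R+O(1)$.
\end{lemma}

\begin{proof}
  Take a breadth-first search forest of $M$, grown from all roots at once.
  Its depth is $o(n)$. Indeed, for $j\ge2$ the $j$-th layer, together with
  $A$, separates the earlier layers from the later ones in $G$. If there
  were $\eta n$ layers, one in the middle third would have $O(1/\eta)$
  vertices, contrary to~\eqref{eq:star}.

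  Let $M'$ be the graph formed by the corners and by the borders that are
  not dual to edges of the forest. Its faces are open discs, one for each
  root. So $M'$ is connected, has maximum degree at most three, and has
  cyclomatic number at most $2k$. The weight of a corner is the number of
  marked points on it that have $\lambda\le R$.

  We look for distinct edges $e_0,\dots,e_{2m}$ and disjoint induced
  subtrees $T_1,\dots,T_{2m}$ of $M'$, each of weight at least $2\eps_1n$,
  such that $e_{i-1}$ and $e_i$ are the only edges leaving $T_i$. A
  \emph{branch} is an induced subtree with exactly one edge leaving it. Put
  $w=n/(200\,km)$.

  Suppose that some branch has weight $w'\ge w$. Repeatedly passing to the
  heavier sub-branch, we reach one of weight between $w'/3$ and $3w'/4$.
  The difference serves as $T_1$, and we repeat the argument in the
  sub-branch. Now suppose that all branches have weight less than $w$.
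  Deleting them leaves a cycle, or a subdivision of a cubic multigraph with
  at most $6k$ edges. So there is a path of vertices of degree two in the
  remainder which, with its attached branches, has weight at least
  $n/(13k)$. From it we greedily cut $2m$ consecutive pieces of weight
  between $w$ and $3w$, leaving part of the path unused.

  Remove a small open disc from the interior of each root. What remains of
  $\Sigma$ is a thickening of $M'$. For each $i$, draw an arc that crosses
  $e_i$ and then, on both sides, follows the forest to the boundary of a
  removed disc. These arcs can be drawn disjointly. The arcs for $e_0$ and
  $e_{2m}$ cut off a thickened tree, which is a rectangle with $2m$ strips.
  The $i$-th strip contains exactly the corners of $T_i$. Each block meets
  the roots only in a sector at its bottom and a sector at its top. So (R1)
  and (R2) hold.

  For (R3), follow a shortest curve from $x$ to a root. If it meets a side
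  of the block, continue along that side using (R2). Finally, by (R3) and
  after exchanging bottom and top if necessary, at least $m$ strips have
  the property in (R4). Merge the other strips into their neighbours so
  that exactly $m$ remain.
\end{proof}

\noindent
We will also need to know that nearly shortest paths in the plane have a
short outline.

\begin{lemma}\label{lem:outline}
  For every $b$ there is an $f(b)\ge1$ with the following property. Let
  $y,y'$ be vertices at distance $d$ in a plane graph $J$ in which every
  edge lies on a $y$--$y'$ path of length at most $d+b$. Then each face of
  $J$ is incident with at most $f(b)\,(d+1)$ edges.
\end{lemma}

\begin{proof}
  Fix a face, and call its edges outer. We first show that, in any plane
  multigraph and for any two vertices $x,x'$, the number of outer edges on
  $x$--$x'$ paths of length at most $l$ is bounded by a function $\Phi(l)$.
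  Take a maximal family of internally disjoint such paths, each containing
  an outer edge. It has at most two members, since every face of a theta
  graph misses one of the three paths. Any other such path with an outer
  edge passes through an internal vertex of a member, which splits it into
  two shorter paths. So we may take $\Phi(1)=2$ and
  $\Phi(l)=2l+4l\,\Phi(l-1)$.

  The level of a vertex of $J$ is its distance from $y$. The vertex in
  position $i$ on a $y$--$y'$ path of length at most $d+b$ has level
  between $i-b$ and $i$. Fix $j\le d+b$. Let $U$ consist of $y$ and the
  vertices of level less than $j-b-1$. Let $U'$ consist of $y'$ and the
  vertices in position greater than $j+2b+1$ on one of these paths; the
  latter have level greater than $j+b+1$. The sets $U$ and $U'$ are
  connected and disjoint. An edge with an end of level $j$ has both ends in
  positions from $j-1$ to $j+b+1$ on its path. So after $U$ and $U'$ are
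  contracted, it lies on a path of length at most $3b+4$ between them.
  Thus at most $\Phi(3b+4)$ outer edges have an end of level $j$. Summing
  over $j$, we may take $f(b)=(b+1)\,\Phi(3b+4)$.
\end{proof}

\section{Graphs without small separators}\label{sec:large}

We are ready to prove Theorem~\ref{th:main}. Suppose that it fails, and
take a sequence of graphs $G\in\cG$ with $\rho_{s,2}(G)\to0$. One vertex
can always be saved, so $n\to\infty$. By Lemma~\ref{lem:sep} the sequence
satisfies~\eqref{eq:star}, and Section~\ref{sec:maps} applies. We always
assume that $n$ is large.

\paragraph{Constants and scale.}
Put $c=40k+4$, $f=f(c+22)$ and $\kappa=4k+6$, and let $\xi>0$ be a
sufficiently small absolute constant. We will shortly define a length $L$,
and then set
\[H=30\,\kappa L,\qquad r=\frac{L}{40f},\qquad\gamma=\xi\,r.\]
The ratio $H/\gamma$ does not depend on $L$, so we can already fix
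\[I=\lceil3H/\gamma\rceil+1,\qquad K=\lceil15H/\gamma\rceil,\qquad
m_1=(4K)^I,\qquad m=(2m_1+1)^{I+1}.\]

Choose a country $z$ and an integer $R$, with $R$ as small as possible,
such that at least $n/2$ marked points lie within distance $R$ of $z$.
Lemma~\ref{lem:rect} gives a constant $\eps_1$ and a rectangle with $2m+1$
strips. Let $\Lambda_1$ and $\Lambda_2$ be the blocks formed by its first
$m$ and its last $m$ strips. Put $\eps_2=\eps_1/(10I)$, let $\delta$ be
given by Lemma~\ref{lem:shelter} for $c$ and $\eps_2$, and put
$\eps=\min\{\eps_2,\delta/2\}$. \emph{Sheltered} will mean $c$-sheltered.

We view the rectangle as a subset of the plane. A closed curve in it
\emph{encloses} the bounded components of its complement. Let $L$ be the
least length of a generic closed curve that lies in $\Lambda_1$ or in
$\Lambda_2$ and encloses at least $\eps n$ marked points. By symmetry, we
may assume that $L$ is attained by a curve $\Gamma^*$ in $\Lambda_2$. Thus
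\begin{equation}\label{eq:few}
  \parbox{0.8\textwidth}{a generic closed curve in $\Lambda_1$ of length
    less than $L$ encloses fewer than $\eps n$ marked points.}
\end{equation}
The boundary of $\Lambda_1$ shows that $L=o(n)$. There are at least
$\eps n$ marked points enclosed by $\Gamma^*$ and at least $\eps n$ outside
it, while $|\Pi(\Gamma^*)|\le(2k+1)\,L+2$ by~\eqref{eq:cost}.
So~\eqref{eq:star} implies $L\to\infty$.

We write $x\lesssim y$ if $x\le y+O(\gamma)$, where the implied constant is
absolute and in particular independent of $\xi$. We write $x\approx y$ if
$x\lesssim y\lesssim x$. As $L\to\infty$, quantities that are bounded
independently of $n$ are $\approx0$.

\begin{claim}\label{cl:near}
  We have $R\le\kappa L$, and $\lambda\le\kappa L$ on $\Gamma^*$.
\end{claim}

\noindent
Suppose that $v$ is sheltered from $A\cup\Pi(\Gamma^*)$, by a set $Z$, and
that $p(v)$ has distance more than $(2k+2)\,L$ from $\Gamma^*$. Take
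$\Pi=Z\cup A\cup\Pi(\Gamma^*)$. Then $t(u)>c$ on $A\setminus Z$, and
$t(u)\ge(2k+2)\,L$ on $\Pi(\Gamma^*)\setminus Z$. So
Observation~\ref{obs:time} applies with $\ell=2$, and $\eps n$ vertices are
saved. Since $\rho_{s,2}(G)\to0$, there are only $o(n)$ such vertices $v$.
By Lemma~\ref{lem:shelter}, at least $3n/4$ marked points therefore lie
within distance $(2k+2)\,L$ of $\Gamma^*$. Hence $R\le(2k+3)\,L$. One of
these marked points has $\lambda\le R$, and the claim follows.\eop

\paragraph{A chamber for the fire.}
We first find walls along which the distance from the bottom increases at
nearly full speed.

\begin{claim}\label{cl:height}
  There are a rectangle $B_0\subseteq\Lambda_1$ with $m_1$ strips
  satisfying (R1) and (R4), a \emph{height} function $h\ge0$ on $B_0$, and
  a number $\beta_0\le3H$, such that:

  \medskip\noindent
  (H1)\quad $h\le1$ on the bottom, and $h$ varies by at most $|\Gamma|$ on
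  any curve $\Gamma$ in $B_0$;

  \smallskip\noindent
  (H2)\quad if $x$ is on a wall and $h(x)\le\beta_0+H/4$, then the part of
  the wall below $x$ has length $\approx h(x)$;

  \smallskip\noindent
  (H3)\quad either $h\approx\beta_0$ on the top; or $\beta_0=H$, $h\ge3H$
  on the top, and $\lambda(x)\gtrsim h(x)$ whenever $h(x)\le H$.
\end{claim}

\noindent
For a block $B$, let $\sigma(B)$ be the least length of a curve in $B$ from
the bottom to the top. Start with $B=\Lambda_1$, and divide $B$ into
$2m_1+1$ blocks with equally many strips. If $\sigma(B)<3H$ and one of
these blocks has $\sigma>\sigma(B)+\gamma$, replace $B$ by that block and
repeat. This happens at most $I$ times. In the final block $B$, let $h(x)$
be the least length of a curve in $B$ from the bottom to $x$. Then (H1)
holds and $\lambda\le h$. For $x$ on any arc in $B$ from the bottom to the
top, the part below $x$ has length at least $h(x)$, and the part above $x$
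has length at least $\sigma(B)-h(x)$.

If $\sigma(B)<3H$, put $\beta_0=\sigma(B)$. In the first, third, \dots,
last of the $2m_1+1$ blocks, take a taut arc of length at most
$\beta_0+\gamma$ from the bottom to the top. These arcs are the walls of
$B_0$. Each new strip contains an old one, and (H2) follows from the two
lower bounds above.

If $\sigma(B)\ge3H$, put $\beta_0=H$ and $B_0=B$, merging strips until
$m_1$ remain. A point $x$ with $h(x)\le5H/4$ has $\lambda(x)\le5H/4$, and
every curve in $B$ from $x$ to the top has length at least $7H/4$. So the
curves given by (R2) and (R3) lead to the bottom. This proves (H2)
and~(H3).\eop

\bigskip\noindent
By (H2), a wall segment within this range of heights has length $\approx$
the difference between the heights of its ends. The next claim finds a
region that the fire can traverse sideways only near its floor or its
ceiling.

\begin{claim}\label{cl:chamber}
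  There are consecutive blocks $B_1,\dots,B_4$ of $B_0$, numbers
  $0\le\alpha<\beta\le\beta_0$, and taut crossings $Q_i^-$ and $Q_i^+$ of
  each $B_i$ (the bottom and top being allowed), such that:

  \medskip\noindent
  (C1)\quad $|Q_i^-|\approx0$, and $h\approx\alpha$ on $Q_i^-$;

  \smallskip\noindent
  (C2)\quad either $|Q_i^+|\approx0$, $h\approx\beta$ on $Q_i^+$, and
  $\beta-\alpha\ge L/3$ (the \emph{closed} case); or the second alternative
  of (H3) holds, $Q_i^+$ is the top of $B_i$, $\alpha\lesssim\kappa L$ and
  $\beta=H$ (the \emph{open} case);

  \smallskip\noindent
  (C3)\quad the part of $B_2$ between $Q_2^-$ and $Q_2^+$ contains
  $10\,\eps_2n$ marked points with $h\lesssim\kappa L$;

  \smallskip\noindent
  (C4)\quad every crossing of any $B_i$ of length at most $6H$ has a point
  with $h\lesssim\alpha$ or $h\gtrsim\beta$.
\end{claim}

\noindent
Call an integer $j$ with $0\le j\gamma\le\beta_0$ \emph{narrow} for a block
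if the block has a crossing of length at most $\gamma/2$ on which
$|h-j\gamma|\le\gamma$. There are at most $I$ candidates, and $0$ is always
narrow. An integer that is narrow for a block is narrow for its sub-blocks.
Starting with $B_0$, divide the current block into $4K$ blocks with equally
many strips, and pass to one of them if it has more narrow integers. We end
with a block $B$ divided into $4K$ \emph{slices}, each with the same narrow
integers as $B$. Group the slices into $B_1,\dots,B_4$, with $K$ in each.

For each narrow $j$ and each $i$, choose a taut crossing of $B_i$ with
length $\approx0$ and $h\approx j\gamma$, taking the bottom when $j=0$.
List these in order of $j$, followed by the top. Every marked point of
$B_2$ is above one crossing in the list for $B_2$ and below the next. So
for some consecutive pair this holds for $\eps_1n/I=10\,\eps_2n$ of the
points given by (R4). Let $Q_i^-$ and $Q_i^+$ be the corresponding
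crossings. Let $\alpha$ and $\beta$ be their values of $j\gamma$, with
$\beta=\beta_0$ for the top.

If $Q_2^+$ is not the top, or the first alternative of (H3) holds, then
these marked points are enclosed by $Q_2^-$, $Q_2^+$ and two wall segments.
This closed curve has length $\lesssim2\,(\beta-\alpha)$,
so~\eqref{eq:few} gives $\beta-\alpha\ge L/3$. Otherwise, the curves in
(R4) meet $Q_2^-$, so $\alpha\lesssim R\le\kappa L$.

Finally, a crossing of $B_i$ of length at most $6H$ contains a crossing of
some slice of length at most $6H/K+1\le\gamma/2$. On it we have
$|h-j\gamma|\le\gamma$ for some integer $j\ge0$. Either $j\gamma>\beta_0$,
or $j$ is narrow for $B$. In both cases $j\gamma\le\alpha$ or
$j\gamma\ge\beta$, which proves (C4).\eop

\bigskip\noindent
Put $D=\beta-\alpha$. Then $12\,r\le L/3\le D\le3H$, and $D\ge28\,\kappa L$
in the open case. Define $g=h-\alpha$. In the closed case we may instead
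take $g=\beta-h$ and exchange $Q_i^-$ with $Q_i^+$. We choose so that at
least $5\,\eps_2n$ of the marked points in (C3) have $g\le D/2$. In the
open case all of them have $g\lesssim\kappa L$. Words such as ``up'' now
refer to~$g$.

Let $W_{i-1}$ and $W_i$ be the sides of $B_i$, and let $\Delta_i$ be the
part of $B_i$ between $Q_i^-$ and $Q_i^+$. The \emph{chamber} is the disc
$\Delta=\Delta_1\cup\Delta_2\cup\Delta_3$, and we also put
$\Delta^+=\Delta\cup\Delta_4$. The boundary of each of these two discs
consists of two wall segments, a \emph{floor} and a \emph{ceiling}. The
floor is made of the crossings $Q_i^-$ and short wall segments between
their ends; it has length $\approx0$, and $g\approx0$ on it. On the ceiling
$g\gtrsim D$. In the closed case the ceiling has length $\approx0$, and
$g\approx D$ on it. Each $B_i$ has at most two special cells, and each is
cut into at most three parts by $Q_i^-$ and $Q_i^+$. So $\Delta$ has at
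most 18 special cells.

\paragraph{The barriers.}
In the closed case, let $X_0$ consist of the boundary of $\Delta^+$ and the
segment of $W_3$ from the floor of $\Delta$ up to $g\approx D/4$. In the
open case, let $X_0$ consist of the floor of $\Delta$, the segments of
$W_0$ and $W_3$ from there up to $g\approx D/4$, and the curve $\Gamma^*$.
See Figure~\ref{fig}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.85]
    \foreach \i in {0,...,4} {
      \draw[dotted] (1.5*\i,0)--(1.5*\i,4);
      \node[below] at (1.5*\i,0) {$W_{\i}$};}
    \draw[very thick] (0,0) rectangle (6,4);
    \draw[very thick] (4.5,0)--(4.5,1.3);
    \draw[very thick] (1.5,0.8) .. controls (1.7,0) and (2.8,0) .. (3,0.8);
    \node[left] at (1.5,0.8) {$y$};
    \node[right] at (3,0.8) {$y'$};
    \fill (2.25,0.45) circle (2pt) node[above] {$v$};
    \begin{scope}[xshift=8.5cm]
      \foreach \i in {0,...,3} {
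        \draw[dotted] (1.5*\i,0)--(1.5*\i,4);
        \node[below] at (1.5*\i,0) {$W_{\i}$};}
      \draw[very thick] (0,1.3)--(0,0)--(4.5,0)--(4.5,1.3);
      \draw[very thick] (1.5,0.8) .. controls (1.7,0) and (2.8,0) .. (3,0.8);
      \node[left] at (1.5,0.8) {$y$};
      \node[right] at (3,0.8) {$y'$};
      \fill (2.25,0.45) circle (2pt) node[above] {$v$};
      \draw[very thick] (6,0.45) circle (0.35);
      \node[above] at (6,0.8) {$\Gamma^*$};
    \end{scope}
  \end{tikzpicture}
  \caption{The barrier $X_0$ and the shield from $y$ to $y'$, in the closed
    case (left) and the open case (right). Horizontal distances are short
    only near the floor and the ceiling.}\label{fig}
\end{figure}

A fire that starts close to the floor needs one more barrier. Choose points
$y\in W_1$ and $y'\in W_2$ with $g\approx r$, not on any border. The
\emph{shield} $S$ is a shortest $y$--$y'$ curve in $\Delta$, chosen taut.
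It avoids the boundary of $\Delta$. The points $y,y'$ divide the boundary
of $\Delta_2$ into a lower arc $\Theta^-$ and an upper arc $\Theta^+$. We
have $|\Theta^-|\approx2r$, and $g\gtrsim r$ on $\Theta^+$. So
$d=|S|\lesssim2r$, and by~\eqref{eq:few} the closed curve $S\cup\Theta^-$
encloses fewer than $\eps n$ marked points.

Let $d_0$ be the distance between the cells of $y$ and $y'$ in the cell
graph of $\Delta$, so that $d-1\le d_0\le d+18$. Let $J$ be the union of
the paths of length at most $d_0+c+22$ between these two cells. Define $Y$
to consist of $A$, of $\Pi(X_0\cup S)$, and of all vertices of $G_0$ whose
country contains a cell of $J$.

\begin{claim}\label{cl:Y}
  We have $|Y|\le\delta n$.
\end{claim}

\noindent
Draw $J$ in $\Delta$. By Lemma~\ref{lem:outline}, the walk around its outer
face is a closed curve of length at most $2f\,(d_0+1)+1\le6fr+1<L$. A
country containing a cell of $J$ either meets this curve, or is enclosed by
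it together with its marked point. By~\eqref{eq:few}, at most $\eps n+L$
ordinary countries are of this kind. The rest of $Y$ has size
$O(\kappa L)=o(n)$, and $\eps\le\delta/2$.\eop

\bigskip\noindent
By Lemma~\ref{lem:shelter}, there are at least $3\,\eps_2n$ vertices $v$
such that $v$ is sheltered from $Y$, and $p(v)$ is one of the points in
(C3), has $g\le D/2$, and is not enclosed by $S\cup\Theta^-$. Fix such a
vertex $v$ and a set $Z$ that shelters it. Call $v$ \emph{low} if
$g(p(v))\le r/2$, and \emph{high} otherwise. Put
\[X=X_0\cup S,\quad a=\tfrac32\,r\quad\text{if $v$ is low};\qquad\qquad
X=X_0,\quad a=g(p(v))\quad\text{if $v$ is high}.\]
In both cases $g(p(v))\le a$ and $r/2\le a\le D/2$.

We will verify the condition of Observation~\ref{obs:time} for
$\Pi=Z\cup A\cup\Pi(X)$ and $\ell=2$. For each $u\in\Pi(X)\setminus Z$ with
$t(u)$ finite, a path of length $t(u)$ yields a curve of length at most
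$t(u)+1$ from $p(v)$ to a point of $T(u)\cap X$, meeting $X$ only in that
last point. We call this curve the \emph{route} to $u$.

\begin{claim}\label{cl:arrive}
  Let $\Gamma$ be an initial part of a route that meets the boundary of
  $\Delta$ exactly in its last point $x$. Then
  \begin{equation}\label{eq:arrive}
    |\Gamma|\gtrsim a+g(x)\qquad\text{or}\qquad
    |\Gamma|\gtrsim D-a+|D-g(x)|.
  \end{equation}
\end{claim}

\noindent
We first find a point $w\in\Delta_2$ on $\Gamma$ such that any later point
with $g\lesssim0$ is reached only after length $\gtrsim a$. If $v$ is high,
take $w=p(v)$. Suppose that $v$ is low. The boundary of $\Delta_2$ winds
once around $p(v)$, and $S\cup\Theta^-$ does not wind around it. So
$S\cup\Theta^+$ winds around $p(v)$ an odd number of times, and $\Gamma$
must meet it. As $\Gamma$ avoids $S$, it contains a point $w\in\Theta^+$.
Reaching $w$ takes length $\gtrsim r/2$, and returning to $g\lesssim0$
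takes a further $\gtrsim r$, as required.

We may assume that $|\Gamma|\le6H$ or $g(x)\ge D$, since otherwise the
first inequality holds. After $w$, the curve ends on the floor, or ends on
the ceiling, or contains a crossing of $B_1$ or $B_3$. So by (C4) there is
a point $x'$, at or after $w$, with $g(x')\lesssim0$ or $g(x')\gtrsim D$.
In the former case $|\Gamma|\gtrsim a+g(x)$. In the latter,
\[|\Gamma|\:\gtrsim\:(g(x')-a)+|g(x')-g(x)|\:\gtrsim\:D-a+|D-g(x)|.\]
This proves the claim.\eop

\bigskip\noindent
On the boundary of $\Delta$, both bounds in~\eqref{eq:arrive} are
$\gtrsim a$. Moreover $X_0$ avoids the interior of $\Delta$. So there is a
number $t_0\approx a$ such that every route of length at most $t_0+1$ lies
in the interior of $\Delta$ and ends on $S$; if $v$ is high there is no
such route. Up to time $t_0$ we cannot afford an error of order $\gamma$,
and we count exactly.

\begin{claim}\label{cl:early}
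  For $1\le t\le t_0$ we have $N(t)\le2\,(t-1)$.
\end{claim}

\noindent
As $v$ is sheltered, $N(t)=0$ for $t\le c$. Let $t>c$, and consider the
routes to the vertices $u$ with $t(u)\le t$. If there are none, then
$N(t)\le|A|\le k$. Otherwise let $x$ and $x'$ be the first and the last of
their ends along $S$. These points cut $S$ into three parts, with lengths
$l_1,l_2,l_3$ satisfying $l_1+l_2+l_3\le d+2$. The taut arc $S$ crosses the
boundaries of special countries at most 36 times. So~\eqref{eq:cost} gives
$N(t)\le l_2+37k+2$, and it suffices to prove $l_2\le2t-c$.

Suppose not. Then $l_1+l_3<d+2-2t+c$. Follow $S$ from $y$ to $x$, go back
to $p(v)$ along one route, out to $x'$ along the other, and on to $y'$
along $S$. This gives a walk in the cell graph with at most
$l_1+l_3+2\,(t+1)<d+c+4$ ordinary terms. The walk contains a path $P$
between the cells of $y$ and $y'$. As there are at most 18 special cells,
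$P$ has length at most $d_0+c+22$. So $P\subseteq J$.

Each of the two routes comes from a path in $G-Z$ whose first $c+1$
vertices are outside $Y$. The ordinary cells contributed by those vertices
are not in $J$, and hence not on $P$. So the number of ordinary cells on
$P$ is at most
\[l_1+l_3+2\,(t-c)\:<\:d+2-c\:<\:d.\]
This contradicts the choice of $S$ as a shortest curve.\eop

\begin{claim}\label{cl:late}
  For $t>t_0$ we have $N(t)\lesssim2t-r$.
\end{claim}

\noindent
Let $N_0(t)$ count the vertices $u$ with $t(u)\le t$ whose route ends on
$X_0$. We show that
\begin{equation}\label{eq:late}
  N_0(t)\:\lesssim\:2t-\min\{2a,D/4\}.
\end{equation}
This is enough. If $v$ is high, then $N(t)\lesssim N_0(t)$ and $2a>r$. If
$v$ is low, the shield adds $\lesssim2r$ vertices, while $2a=3r\le D/4$.

Write $x^+=\max\{x,0\}$, and put $\phi=(t-a)^+\approx t-a$ and
$\psi=(t-D+a)^+$. By (R1), (H2) and~\eqref{eq:cost}, the routes that end on
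a given wall, within an interval of values of $g$ of length $l$, account
for $\lesssim l$ vertices. The floor, and in the closed case the ceiling,
account for $\approx0$.

\medskip\noindent
\emph{The closed case.} All routes stay in $\Delta^+$. By (H1), the
alternative~\eqref{eq:arrive} persists along a route after its first point
on the boundary of $\Delta$. So the routes we count that end on $W_0$ do so
at $g\lesssim\phi$ or at $g\gtrsim D-\psi$. When $g\lesssim D/4$ the second
bound in~\eqref{eq:arrive} implies the first, so the routes ending on the
protected segment of $W_3$ do so at $g\lesssim\min\{\phi,D/4\}$.

Now let $\Gamma$ be a route ending at $x\in W_4$. It first meets the
boundary of $\Delta$ at a point $x_0$ of $W_3$ with $g(x_0)\gtrsim D/4$,
and afterwards it crosses $B_4$. By (C4) there are three possibilities. The
first is $|\Gamma|>6H\ge2D$. In the second, $\Gamma$ visits a point with
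$g\gtrsim D$, and $|\Gamma|\gtrsim2D-a-g(x)$. In the third, $\Gamma$ visits
a point with $g\lesssim0$ after $x_0$, and then
\[|\Gamma|\:\gtrsim\:\min\{a+g(x_0),\,2D-a-g(x_0)\}+g(x_0)+g(x)\:\gtrsim\:
a+D/2+g(x).\]
So the routes we count end on $W_4$ at $g\lesssim\phi-D/2$ or at
$g\gtrsim D-\psi$. Altogether,
\[N_0(t)\:\lesssim\:\min\{D,\phi+\psi\}+\min\{\phi,D/4\}+(\phi-D/2)^++\psi.\]
If $\psi=0$, the right-hand side is at most $2\phi\approx2t-2a$. If
$\psi>0$, then $\phi+\psi=2t-D$ and $\psi\le\phi$. For $\phi\ge D/2$ the
right-hand side is at most $D+D/4+(2t-3D/2)$, and for $\phi<D/2$ it is at
most $(2t-D)+D/4+D/2$. Both equal $2t-D/4$, so~\eqref{eq:late} holds.

\medskip\noindent
\emph{The open case.} Here $a\lesssim\kappa L$ and $D\ge28\,\kappa L$.
Consider the first point $x_0$ of a route on the boundary of $\Delta$. If
$x_0\in X$, the route ends there, and has length $\gtrsim a+g(x_0)$
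by~\eqref{eq:arrive}. Otherwise $g(x_0)\gtrsim D/4$, and the route has
length $\gtrsim a+D/4$. It follows that the floor and the two wall
segments account for $\lesssim2\min\{\phi,D/4\}$ vertices. This
proves~\eqref{eq:late} unless some route that we count ends on $\Gamma^*$.

Such a route leaves $\Delta$, so before doing so it passes through a point
with $g\approx D/4$. There $\lambda\gtrsim D/4$ by (H3). The route starts
at $g\lesssim\kappa L$, and ends at $\lambda\le\kappa L$ by
Claim~\ref{cl:near}. Hence $t\gtrsim D/2-2\kappa L$. But then
\[N_0(t)\:\lesssim\:D/2+(2k+1)\,L\:\le\:3D/4-4\kappa L\:\lesssim\:2t-D/4,\]
and~\eqref{eq:late} holds again.\eop

\bigskip\noindent
The implied constant in Claim~\ref{cl:late} is absolute, and
$\gamma=\xi r$. So for small $\xi$ we get $N(t)\le2t-r/2\le2\,(t-1)$ for
$t>t_0$. Together with Claim~\ref{cl:early} and
Observation~\ref{obs:time}, this shows that the fire can be kept out of
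$A\cup\Pi(X)$. In the closed case, all vertices with marked point in
$\Lambda_2$ are saved. In the open case, all those with marked point
enclosed by $\Gamma^*$ are saved. Either way at least $\eps n$ vertices are
saved, for each of at least $3\,\eps_2n$ starting vertices. Thus
$\rho_{s,2}(G)\ge3\,\eps_2\,\eps$ for all large $n$. This contradicts
$\rho_{s,2}(G)\to0$, and completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

Our proof gives no explicit surviving rate, and any constant extracted from
it would be tiny, even in the plane. The true dependence on the surface is
left open.

\begin{question}\mbox{}\\*
  As a function of $g$, what is the order of magnitude of
  $\liminf\rho_2(G)$, taken over graphs $G$ of Euler genus at most $g$ as
  the number of vertices tends to infinity?
\end{question}

\noindent
The graphs $K_{s,q}$ show that the number of firefighters at the first step
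in Theorem~\ref{th:main} cannot be reduced. For the later steps, one
firefighter is enough when the treewidth is bounded, by
Theorem~\ref{th:tw}. We expect that the second one is needed in general.

\begin{conjecture}\mbox{}\\*
  Planar graphs satisfy $\rho_{2,1}(\cP)=0$.
\end{conjecture}

\noindent
Finally, the proof uses two firefighters as soon as the fire meets a long
barrier. So it does not address the second conjecture of~\cite{EHMS}, which
concerns one firefighter in planar graphs of girth at least~5.

\end{document}
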